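\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[The discrete Mathieu operator without turning points]
{Quantization for the Discrete Mathieu Operator with Nonreal Coupling,
without Turning Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klopp and Oltman found large-period quantization conditions for the
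discrete Mathieu operator with nonreal coupling. We give a short,
self-contained proof of these conditions, including the one at the
corners of the range of the symbol. The proof rests on a product formula:
a coefficient of the monodromy matrix is determined by the behavior, at
the two ends of a straight line, of one solution and of its Fourier
transform. A single WKB estimate along that line then suffices, and no
asymptotic formula has to be continued past a turning point.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_0,x_0\in\C$ and $\lambda\in\C\setminus\R$. On $N$-periodic
sequences, consider
\[
 (H^N_{p_0,x_0,\lambda}u)_n
 =\tfrac12\bigl(e^{ip_0}u_{n+1}+e^{-ip_0}u_{n-1}\bigr)
  +\lambda\cos(2\pi n/N+x_0)\,u_n .
\]
Klopp and Oltman \cite{KO} described the eigenvalues of this operator
for large $N$. We reprove their two main theorems, with the same
hypotheses and the same error terms.

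\subsection{Main results}

The symbol $\cos p+\lambda\cos x$ maps the real torus onto the
parallelogram $\Sigma_\lambda=[-1,1]+\lambda[-1,1]$, with corners
$\pm1\pm\lambda$. In its interior, the classical actions are
\begin{equation}\label{eq:PZ}
 P(E)=\frac1{2\pi}\int_0^{2\pi}\arccos(E-\lambda\cos z)\dd z,\qquad
 Z(E)=\frac1{2\pi}\int_0^{2\pi}\arccos\frac{E-\cos p}{\lambda}\dd p,
\end{equation}
where $0<\Re\arccos<\pi$. The same letters denote their analytic
continuations. For $E\notin\Sigma_\lambda$, let $p(x)$ be a periodic
solution of $\cos p(x)=E-\lambda\cos x$ with $\Im p<0$, locally analytic
in $E$. Put
\[
 Q(E)=\frac1{2\pi}\int_0^{2\pi}p(x)\dd x,\qquad
 R_N=\cos(Np_0)+\lambda^N\cos(Nx_0).
\]

\begin{theorem}[Away from the corners, {\cite[Theorem~1]{KO}}]
\label{thm:main}
Let $\lambda\in\C\setminus\R$. Every $E_*\in\C$ other than a corner has a
neighborhood $U$ on which the following holds for all large $N$.
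\begin{enumerate}
\item[(i)] If $E_*\in\Sigma_\lambda$, there are analytic functions
$P_N=P+O(N^{-2})$ and $Z_N=Z+O(N^{-2})$ with
\[
 E\in\Spec H^N_{p_0,x_0,\lambda}
 \iff \cos(NP_N)+\lambda^N\cos(NZ_N)=R_N .
\]
\item[(ii)] If $E_*\notin\Sigma_\lambda$, there is an analytic function
$Q_N=Q+O(N^{-2})$ with
\[
 E\in\Spec H^N_{p_0,x_0,\lambda}\iff \cos(NQ_N)=R_N .
\]
\end{enumerate}
The estimates are uniform on $U$, and $P_N,Z_N,Q_N$ do not depend on
$p_0,x_0$.
\end{theorem}

For $\Im\lambda>0$, put $V=P+Z+i\log\lambda$ and $w=NV/2\pi$.

\begin{theorem}[At a corner, {\cite[Theorem~2]{KO}}]\label{thm:corner}
Let $\Im\lambda>0$. There are a neighborhood $U$ of $1+\lambda$ and
$\eta>0$ with the following property. For all large $N$ there are analytic
functions on $U$, independent of $p_0,x_0$ and satisfying uniformly
\[
 w_N=w+O(N^{-1}),\quad a_N=1+O(N^{-1}\log N),\quad
 r_N=O\bigl(\max\{1,|\lambda|\}^Ne^{-\eta N}\bigr),
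\]
such that $E\in U$ is an eigenvalue of $H^N_{p_0,x_0,\lambda}$ exactly
when
\begin{equation}\label{eq:corner}
 \sqrt{\frac\pi2}\,\lambda^{N/2}e^{iN(P-Z)/2}\,
 \frac{e^{w(1-\log w)}}{\Gamma(\frac12-w_N)}\,a_N+r_N=R_N .
\end{equation}
Here $\log w$ is real for $w>0$, and the product
$e^{iN(P-Z)/2}e^{w(1-\log w)}$ extends analytically to $U$.
\end{theorem}

\subsection{Relation to earlier work}

The matrix $H^N_{0,0,i}$ is the Scottish flag matrix of Trefethen and
Chapman \cite{TC}. Becker and Oltman \cite{BO} proved that its spectrum
lies on two lines. The only earlier proof of Theorems~\ref{thm:main}
and~\ref{thm:corner} that we know is the one in \cite{KO}. It starts from
the complex WKB theorems of Fedotov and Shchetka. It then carries the
asymptotics of a solution through curved canonical domains, across an arc
joining two turning points, and along horizontal segments. The open sides
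and the corners each need a further comparison.

We keep the algebraic frame of that proof. The trace polynomial goes back
to Chambers \cite{Ch}. Entire solutions of minimal growth and the form of
their monodromy matrix are due to Buslaev and Fedotov, who also expressed
that matrix through coefficients at $\pm i\infty$; see \cite{BF} and
\cite[Theorem~2.1]{Fe}. Three ideas come from \cite{KO}: the choice of the
vertical line, the fact that the Fourier transform of the minimal solution
is the minimal solution of the dual equation, and the use of a Gamma
factor, spectral inclusion and the maximum principle at the corner.
Our WKB estimate is a straight-line case of the type of result in
\cite{FS}. We prove it directly, with a kernel like those in
\cite{BF,FT}.

The step that we have not found elsewhere is the product formula of
Proposition~\ref{prop:product}. It replaces all the canonical-domain
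geometry, and it covers interior, side and corner energies at once. Every
intermediate result is proved below; none is quoted from these papers. We
do not revisit the other results of \cite{KO}, such as the description of
the exterior cuts.

\subsection{Outline of the proof}

\emph{Exact reduction.} Section~\ref{sec:prelim} writes the spectral
condition as $m_N(E)=2R_N$ for a polynomial $m_N$. It expresses $m_N$
through two coefficients $a,c$ attached to one entire solution $\phi$.
An elementary symmetry exchanges $a$ and $c$.

\emph{Regular energies.} Let $\nu$ be the ratio of the amplitudes of
$\phi$ at the two ends of the imaginary axis. Section~\ref{sec:regular}
shows that $c$ is a constant times $\nu\nu^\sharp$, where $\nu^\sharp$ is
the same ratio for the dual equation. This gives
Theorem~\ref{thm:main}(i). Part (ii) is a contraction argument.

\emph{Corners.} The formula for $c$ remains valid at $1+\lambda$.
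Section~\ref{sec:corner} deduces Theorem~\ref{thm:corner} from it with no
further WKB analysis.

Appendix~\ref{app:wkb} proves the WKB estimate, and
Appendix~\ref{app:action} proves an identity between action integrals.

\subsection{Notation}

Put $h=2\pi/N$. Unless stated otherwise, $\Im\lambda>0$, and we write
\[
 \theta=\arg\lambda\in(0,\pi),\qquad \ell=-i\log\lambda,\qquad
 E=s+\lambda t,\qquad z=x+iy,
\]
with $s,t,x,y$ real. Thus $\Re\ell=\theta$ and
$\Sigma_\lambda=\{|s|,|t|\le1\}$. Logarithms, square roots and inverse
cosines are principal. Vertical lines are oriented upward, and
$\tilde\psi(z)=\psi(-z)$.

Energies range over compact subsets of the indicated regions. Bounds
$O(\cdot)$ are uniform in $E$ and $h$, while $C_h$ may depend on $h$. The
sign $\doteq$ means equality up to a nonzero factor that depends only on
$\lambda$ and $h$.

\section{Preliminary reductions}\label{sec:prelim}

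\subsection{The trace polynomial}

Let $M(x)$ be the transfer matrix over $N$ steps of
\begin{equation}\label{eq:rec}
 v_{n+1}+v_{n-1}=2\bigl(E-\lambda\cos(x+nh)\bigr)v_n .
\end{equation}

\begin{lemma}[Chambers' formula]\label{lem:chambers}
There is a polynomial $m_N(E,\lambda)$ such that
$\tr M(x)=m_N-2\lambda^N\cos Nx$. An energy is an eigenvalue of
$H^N_{p_0,x_0,\lambda}$ if and only if $m_N=2R_N$. Moreover,
\begin{equation}\label{eq:msym}
 m_N(-E,\lambda)=(-1)^Nm_N(E,\lambda),\qquad
 m_N(\bar E,\bar\lambda)=\overline{m_N(E,\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
The trace is a trigonometric polynomial of degree $N$ in $x$. It has
period $h$, by cyclicity, and its extreme coefficients are
$\prod_{n=1}^N(-\lambda e^{\pm inh})=-\lambda^N$. With
$v_n=e^{inp_0}u_n$, the eigenvalue problem asks that $e^{iNp_0}$ be an
eigenvalue of $M(x_0)$. As $\det M=1$, this means
$\tr M(x_0)=2\cos Np_0$. For \eqref{eq:msym}, replace $(E,x,v_n)$ by
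$(-E,x+\pi,(-1)^nv_n)$, or conjugate \eqref{eq:rec}.
\end{proof}

It therefore suffices to identify the left-hand sides of the three
quantization conditions with $m_N/2$.

\subsection{A WKB solution on one strip}

After moving the origin to $\pi$, the analytic form of \eqref{eq:rec} is
\begin{equation}\label{eq:diff}
 \psi(z+h)+\psi(z-h)=2(E+\lambda\cos z)\,\psi(z).
\end{equation}
By a \emph{solution} we mean an entire solution. An analytic function
satisfying \eqref{eq:diff} in a vertical strip wider than $2h$ extends to
a solution by recursion. Lemma~\ref{lem:chambers} and the
Cayley--Hamilton theorem give, for every solution,
\begin{equation}\label{eq:CH}
 \psi(z+2\pi)+\psi(z-2\pi)=\bigl(m_N-2(-\lambda)^N\cos Nz\bigr)\psi(z).
\end{equation}
The Wronskian $W[\psi,\chi](z)=\psi(z+h)\chi(z)-\psi(z)\chi(z+h)$ of two
solutions has period $h$.

Define
\[
 e_\pm(z)=\exp\Bigl(\mp\frac i{2h}\bigl(z\mp\ell-\tfrac h2\bigr)^2\Bigr),
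 \qquad
 I(E,\lambda)=i\int_0^\infty
 \bigl(\arccos(E+\lambda\cosh y)-\ell+iy\bigr)\dd y .
\]
For $t>-1$, the argument of $\arccos$ lies in the upper half-plane and the
integrand is $O(e^{-y})$. So $I$ is analytic there.

\begin{prop}\label{prop:wkb}
Let $t>-1$. For every small $\delta>0$, and then all small $h$, there is a
solution $\phi$, analytic in $E$, with $W[\phi,\tilde\phi](0)\ne0$ and
\begin{equation}\label{eq:bound}
 |\phi(x+iy)|\le C_h\,e^{(-\theta y+x|y|)/h},\qquad |x|\le2\delta .
\end{equation}
The limits $\alpha_\pm=\lim_{y\to\pm\infty}\phi(iy)/e_\pm(iy)$ exist and
are nonzero, and
\begin{equation}\label{eq:nu}
 \nu(E,\lambda):=\alpha_+/\alpha_-\doteq e^{2iI/h}\bigl(1+O(h)\bigr).
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:wkb}. We fix one
$\delta<\frac15\min(\theta,\pi-\theta)$ that works for the finitely many
couplings and compact energy sets used below, and we take $h$ much smaller
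than $\delta$.

\subsection{Wronskians}

Say that a solution has \emph{type} $(\xi,\eta)\in\R^2$ if
\[
 |\psi(x+iy)|\le C_he^{-\xi y/h}\qquad\text{for }|x-\eta|\le h .
\]
By \eqref{eq:bound}, the solutions $\phi$, $\tilde\phi$ and
$\phi_1:=\phi(\cdot-2\pi)$ have the respective types
\[
 (\theta,-\delta),\qquad(-\theta,\delta),\qquad(\theta,2\pi-\delta).
\]

\begin{lemma}\label{lem:modes}
If $\psi,\chi$ have types $(\xi,\eta)$ and $(\xi',\eta')$, then
$W[\psi,\chi]$ is a linear combination of the functions $e^{ikNz}$,
$k\in\Z$, with
\[
 |2\pi k-\xi-\xi'|\le|\eta-\eta'|+h .
\]
\end{lemma}

\begin{proof}
Each step of \eqref{eq:diff} costs a factor $O(e^{|y|})$. Hence, locally
uniformly in $x$,
\begin{equation}\label{eq:crude}
 |\chi(x+iy)|\le C_h\,e^{(-\xi'y+|x-\eta'||y|)/h}.
\end{equation}
On $\eta-h\le x\le\eta$ the Wronskian is thus at most
$C_he^{(-(\xi+\xi')y+(|\eta-\eta'|+h)|y|)/h}$. If $W_k$ is its $k$th
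Fourier coefficient, $|W_k|e^{-2\pi ky/h}$ obeys the same bound. Let
$y\to\pm\infty$.
\end{proof}

In particular, $W[\phi,\tilde\phi]$ is a nonzero constant. Every solution
has a unique expansion in $\phi,\tilde\phi$ with $h$-periodic
coefficients, namely
\begin{equation}\label{eq:expand}
 W[\phi,\tilde\phi]\,\psi=W[\psi,\tilde\phi]\,\phi+W[\phi,\psi]\,\tilde\phi .
\end{equation}

\begin{lemma}[Uniqueness]\label{lem:unique}
Suppose that $\psi$ has type $(\xi,-\eta)$, where $0<\xi<\pi$ and
$\delta\le\eta\le\min(\xi+\theta,\,2\pi-\xi-\theta)$. Then $\psi$ is a
constant multiple of $\phi$.
\end{lemma}

\begin{proof}
A mode of $W[\phi,\psi]$ would satisfy $|2\pi k-\xi-\theta|<\eta$, which
is impossible. A mode of $W[\psi,\tilde\phi]$ satisfies
$|2\pi k-\xi+\theta|\le\pi+2\delta$, which forces $k=0$. Apply
\eqref{eq:expand}.
\end{proof}

\subsection{Exact reduction of the trace}

\begin{prop}\label{prop:exact}
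For $t>-1$ there are analytic functions $a,b,c$ of $E$ such that
\begin{gather}
 \phi(z-2\pi)=b\,\phi(z)+(c+ae^{iNz})\,\phi(-z),\label{eq:connection}\\
 ac=(-\lambda)^Nb,\qquad b\,m_N=1+b^2-a^2-c^2.\label{eq:trace}
\end{gather}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:modes}, $W[\phi_1,\tilde\phi]$ is constant and
$W[\phi,\phi_1]$ contains only the modes $k=0,1$. So \eqref{eq:expand}
gives \eqref{eq:connection}, with
$b=W[\phi_1,\tilde\phi]/W[\phi,\tilde\phi]$.

Put $\mathcal C(z)=c+ae^{iNz}$. Using \eqref{eq:connection} at $z+2\pi$,
at $-z$ and at $z$, in this order, we get
\begin{align*}
 \phi(z)&=b\phi(z+2\pi)+\mathcal C(z)\bigl(b\phi(-z)+\mathcal C(-z)\phi(z)\bigr)\\
 &=b\bigl(\phi(z+2\pi)+\phi(z-2\pi)\bigr)
   +\bigl(\mathcal C(z)\mathcal C(-z)-b^2\bigr)\phi(z).
\end{align*}
Insert \eqref{eq:CH} and
$\mathcal C(z)\mathcal C(-z)=a^2+c^2+2ac\cos Nz$, and compare
coefficients.
\end{proof}

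\begin{lemma}[Symmetries]\label{lem:sym}
For $t>-1$ we have
$a(E,\lambda)=(-1)^N\,\overline{c(-\bar E,-\bar\lambda)}$. For $|t|<1$,
\begin{equation}\label{eq:reflect}
 a(E)a(-E)=-\lambda^N,\qquad c(E)c(-E)=-(-\lambda)^N .
\end{equation}
Finally, $b(0)=i^{-N}$ and $a(0)=-i^{-N}c(0)$.
\end{lemma}

\begin{proof}
\textbf{Conjugation.}
The function $\chi(z)=e^{iNz/2}\overline{\phi(\bar z)}$ solves
\eqref{eq:diff} for $(-\bar E,-\bar\lambda)$ and has type
$(\pi-\theta,-\delta)$. By Lemma~\ref{lem:unique}, it is a multiple of the
solution $\phi$ for these parameters. Conjugating \eqref{eq:connection}
gives
\[
 (-1)^N\chi(z-2\pi)=\bar b\,\chi(z)+(\bar a+\bar ce^{iNz})\chi(-z),
\]
which proves the first claim.

\textbf{Reflection.}
Now let $\chi(z)=e^{iNz/2}\phi(-\pi-z)$. It solves \eqref{eq:diff} for
$(-E,\lambda)$ and has type $(\pi-\theta,\delta-\pi)$. So it is a multiple
of the solution $\phi$ for $-E$. Relation \eqref{eq:connection} at
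$\pi-z$ reads
\[
 \chi(z)=(-1)^Nb\,\chi(z-2\pi)+\bigl((-1)^Na+ce^{iNz}\bigr)\chi(-z).
\]
Comparison with \eqref{eq:connection} for $-E$ shows that $b\ne0$,
$b\,c(-E)=-a$ and $b\,a(-E)=-(-1)^Nc$. With $ac=(-\lambda)^Nb$, this gives
\eqref{eq:reflect}.

\textbf{Zero energy.}
At $E=0$ we have $\chi=\kappa\phi$. Performing the reflection twice gives
$\kappa^2=i^{-N}$. Since $e^{iNh/2}=-1$, we also have
$W[\chi,\tilde\chi](z)=W[\phi_1,\tilde\phi](z+\pi)$. Hence
$b(0)=\kappa^2$, and $a(0)=-b(0)c(0)$ by the previous step.
\end{proof}

\section{Quantization away from the corners}\label{sec:regular}

\subsection{The product formula}

We first show that convolution with an imaginary Gaussian preserves limits
at $i\infty$. The lines on which the limits are taken need not be the
lines of integration.

\begin{lemma}\label{lem:gauss}
Let $\sigma=\pm1$, and let $u,v$ be entire functions of at most
exponential growth in each vertical strip. Suppose that, for some vertical
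lines $L,L'$,
\[
 v(\zeta)=\int_Le^{i\sigma(z-\zeta)^2/2h}u(z)\dd z,\qquad\zeta\in L',
\]
and that the integral of the modulus grows at most exponentially on $L'$.
If $u\to u_\infty$ upward along some vertical line, and $v\to v_\infty$
upward along some vertical line, then $v_\infty\doteq u_\infty$.
\end{lemma}

\begin{proof}
Put $\beta=i\sigma/2h$. For $\tau>0$, Fubini's theorem gives
\[
 \int_{L'}v(\zeta)e^{(\zeta-i\tau)^2}\dd\zeta=\int_Lu(z)G(z-i\tau)\dd z,
 \qquad
 G(z)=\int_{i\R}e^{\beta(z-\zeta)^2+\zeta^2}\dd\zeta
 \doteq e^{\beta z^2/(1+\beta)} .
\]
As $\Re(\beta/(1+\beta))>0$, both integrands decay like Gaussians in
vertical strips. Move each integral to the line on which the limit exists,
and let $\tau\to\infty$. By dominated convergence,
$v_\infty\int_{i\R}e^{\zeta^2}\dd\zeta=u_\infty\int_{i\R}G\dd z$. Both
Gaussian integrals are nonzero.
\end{proof}

The \emph{dual parameters} are $E^\sharp=-E/\lambda$ and
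$\lambda^\sharp=-1/\lambda$. We mark the objects attached to them with
$\sharp$. Thus
\[
 \theta^\sharp=\pi-\theta,\qquad \ell^\sharp=\pi-\ell,\qquad t^\sharp=s .
\]

\begin{prop}[Product formula]\label{prop:product}
If $s>-1$ and $t>-1$, then
\[
 c(E,\lambda)\doteq\nu(E,\lambda)\,\nu(E^\sharp,\lambda^\sharp).
\]
\end{prop}

\begin{proof}
\textbf{The Fourier transform.}
By \eqref{eq:bound}, the integral
\[
 \hat\phi(\rho)=\int_{-\delta+i\R}e^{-i\rho z/h}\phi(z)\dd z
\]
converges absolutely for $|\Re\rho-\theta|\le\delta/2$. It is at most
$C_he^{-\delta\Im\rho/h}$ there, and its contour may be shifted by
$\pm h$. Transforming \eqref{eq:diff} gives
\[
 2\cos\rho\;\hat\phi(\rho)
 =2E\hat\phi(\rho)+\lambda\bigl(\hat\phi(\rho+h)+\hat\phi(\rho-h)\bigr).
\]
So $\hat\phi(\pi+\cdot)$ extends to a solution for the dual parameters, of
type $(\delta,-\theta^\sharp)$. By Lemma~\ref{lem:unique},
$\hat\phi(\rho)=\kappa\,\phi^\sharp(\rho-\pi)$ for some $\kappa=\kappa(E,h)$.

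Given $\sigma=\pm1$ and $z_0=z_0(\lambda,h)$, put
$u(z)=e^{-i\sigma(z-z_0)^2/2h}\phi(z)$, and define $v$ as in
Lemma~\ref{lem:gauss} with $L=-\delta+i\R$. Expanding the squares gives
\begin{equation}\label{eq:uv}
 v(z_0+\sigma\rho)\doteq
 \kappa\,e^{i\sigma(\rho+\sigma z_0)^2/2h}\,\phi^\sharp(\rho-\pi)
\end{equation}
for $\Re\rho=\theta$. This formula extends $v$ to an entire function. By
\eqref{eq:crude}, $u$ and $v$ have the growth required in
Lemma~\ref{lem:gauss}. We apply the lemma twice.

\textbf{The lower end of the dual line.}
Take $\sigma=-1$ and $z_0=\ell+h/2$. Then $u=\phi/e_+$, which tends to
$\alpha_+$ upward along $i\R$. The right-hand side of \eqref{eq:uv} is
$\kappa(\phi^\sharp/e_-^\sharp)(\rho-\pi)$. Moving upward in $z_0-\rho$
means moving downward in $\rho$, so
\[
 \kappa\,\alpha_-^\sharp\doteq\alpha_+ .
\]

\textbf{The upper end of the dual line.}
Take $\sigma=1$ and $z_0=\ell-2\pi-h/2$. Then
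$u(z)=\phi(z)/e_-(-z-2\pi)$. By \eqref{eq:connection},
\[
 u(iy-2\pi)=b\,\frac{\phi(iy)}{e_-(-iy)}
  +(c+ae^{-Ny})\,\frac{\phi(-iy)}{e_-(-iy)}
 \longrightarrow c\,\alpha_-\qquad(y\to+\infty).
\]
Indeed, the first term tends to zero by \eqref{eq:bound}, because
$|e_-(-iy)|$ is a constant times $e^{\theta y/h-y/2}$. The right-hand side
of \eqref{eq:uv} is now $\kappa(\phi^\sharp/e_+^\sharp)(\rho-\pi)$, so
\[
 \kappa\,\alpha_+^\sharp\doteq c\,\alpha_- .
\]
Eliminating $\kappa$ between the two relations gives
$c\doteq(\alpha_+/\alpha_-)(\alpha_+^\sharp/\alpha_-^\sharp)$.
\end{proof}

\subsection{Identification of the actions}

The next lemma is proved in Appendix~\ref{app:action} by Cauchy's theorem.

\begin{lemma}\label{lem:action}
In the interior of $\Sigma_\lambda$,
\[
 \partial_E\bigl(I(E,\lambda)+I(E^\sharp,\lambda^\sharp)\bigr)
 =-\tfrac\pi2\,(P'+Z').
\]
Moreover, $P'+Z'\to-1/\sqrt\lambda$ as $E\to1+\lambda$ from the interior.
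\end{lemma}

Hence $P+Z$ extends analytically to the quadrant $\{s>-1,\ t>-1\}$, which
contains the corner $1+\lambda$. From \eqref{eq:PZ} and
$\arccos(-u)=\pi-\arccos u$, we have
\begin{equation}\label{eq:PZsym}
\begin{aligned}
 P(-E)&=\pi-P(E),& Z(-E)&=\pi-Z(E),\\
 P(-\bar E,-\bar\lambda)&=\pi-\overline{P(E,\lambda)},\qquad&
 Z(-\bar E,-\bar\lambda)&=\overline{Z(E,\lambda)} .
\end{aligned}
\end{equation}
In particular, $P(0)=Z(0)=\pi/2$. The map
$(E,\lambda)\mapsto(-\bar E,-\bar\lambda)$ changes $(s,t)$ into $(-s,t)$.
So $P+Z$ extends also to $\{s<1,\ t<1\}$, and $Z-P$ extends to
$\{s<1,\ t>-1\}$ and to $\{s>-1,\ t<1\}$. Therefore $P$ and $Z$ are both
analytic on the cross $\{|s|<1\}\cup\{|t|<1\}$. Put
\[
 \Omega=\{|t|<1\}\cup\{|s|<1,\ t>-1\}.
\]

\begin{prop}\label{prop:coeff}
On $\{s>-1,\ t>-1\}$,
\begin{equation}\label{eq:c2}
 c^2=-e^{-iNV}\bigl(1+O(h)\bigr).
\end{equation}
On $\Omega$,
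\begin{equation}\label{eq:bd}
 b=e^{-iNP}\bigl(1+O(h)\bigr),\qquad
 d:=-(-1)^Na/c=e^{iNZ}\bigl(1+O(h)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Combine Proposition~\ref{prop:product}, \eqref{eq:nu} and
Lemma~\ref{lem:action}, and divide by the value at $E=0$ to remove the
constant factors. On $\{s>-1,\ t>-1\}$ this gives
\[
 c(E)=c(0)\,e^{-iN(P+Z-\pi)/2}\bigl(1+O(h)\bigr).
\]
Since $c(0)^2=-(-\lambda)^N$ by \eqref{eq:reflect}, we obtain
\eqref{eq:c2}. The first part of Lemma~\ref{lem:sym} and \eqref{eq:PZsym}
then give, on $\{s<1,\ t>-1\}$,
\[
 a(E)=a(0)\,e^{iN(Z-P)/2}\bigl(1+O(h)\bigr).
\]
By \eqref{eq:reflect} and \eqref{eq:PZsym}, both formulas extend to the
whole strip $|t|<1$. Thus both hold on $\Omega$. Now \eqref{eq:bd} follows
from $b\doteq ac$ and the values $b(0)=i^{-N}$, $d(0)=i^N$ given by
Lemma~\ref{lem:sym}.
\end{proof}

\subsection{The interior and the open sides}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
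On $\Omega$, put
\[
 P_N=P+\frac iN\log\bigl(be^{iNP}\bigr),\qquad
 Z_N=Z-\frac iN\log\bigl(de^{-iNZ}\bigr).
\]
By \eqref{eq:bd}, these functions are analytic and differ from $P,Z$ by
$O(N^{-2})$. Dividing the second identity in \eqref{eq:trace} by
$b=ac/(-\lambda)^N$ gives
\[
 m_N=b+b^{-1}+\lambda^N(d+d^{-1})=2\cos(NP_N)+2\lambda^N\cos(NZ_N).
\]
The set $\Omega$ contains the interior of $\Sigma_\lambda$ and all its
open sides except the one where $t=-1$. Near that side, use
$\pi-P_N(-E)$ and $\pi-Z_N(-E)$, by \eqref{eq:msym} and \eqref{eq:PZsym}.
The case $\Im\lambda<0$ follows by conjugation.
Lemma~\ref{lem:chambers} completes the proof.
\end{proof}

\subsection{The exterior}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Here $\lambda$ is any nonreal number. The momentum $p(x)$ is smooth, even
and periodic, and $|e^{ip}|$ is bounded below by a constant greater than
one. By Taylor's formula, $r_0=e^{ip}-hp'/(2\sin p)$ satisfies
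\[
 r_0(x)+1/r_0(x-h)=2\cos p(x)+O(h^2).
\]
The map $r\mapsto2\cos p-1/r(\cdot-h)$ is a uniform contraction near $r_0$
in the continuous $2\pi$-periodic functions. It therefore has a fixed
point $r=r_0+O(h^2)$, analytic in $E$.

Let $x_n=h/4+nh$. The sequence with $v_0=1$ and $v_{n+1}=r(x_n)v_n$ solves
\eqref{eq:rec} with $x=h/4$. Its multiplier over $N$ steps is $e^{iNQ_N}$,
where
\[
 Q_N=\frac1N\sum_{n=1}^N\bigl(p-i\log(re^{-ip})\bigr)(x_n).
\]
Hence $m_N=\tr M(h/4)=2\cos(NQ_N)$. Finally,
$\log(re^{-ip})=-hp'e^{-ip}/(2\sin p)+O(h^2)$, and the leading term is an
odd function of $x$. Riemann sums of smooth periodic functions have error
$O(h^2)$, so $Q_N=Q+O(h^2)$.
\end{proof}

\section{Corner quantization}\label{sec:corner}

Let $E_+=1+\lambda$ and $\Lambda=\max\{1,|\lambda|\}$. Let
$\mathcal K=\{s\ge1,\ t\ge1\}$ be the cone opposite to $\Sigma_\lambda$ at
$E_+$. We work in a small disc about $E_+$. In this disc $V$ is analytic,
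the complement of $\mathcal K$ lies in $\Omega$, and $Q$ has an analytic
branch on the complement of $\Sigma_\lambda$.

\subsection{The classical actions near the corner}

\begin{lemma}\label{lem:J}
We have $V(E_+)=0$ and $V'(E_+)\ne0$. Except at $E_+$, $\Re V>0$ on
$\Sigma_\lambda$ and $\Re V<0$ on $\mathcal K$. For a suitable branch of
$Q$, the actions $P$ and $Q$ have a common limit at $E_+$, whose imaginary
part $-\gamma$ satisfies $\gamma>\log\Lambda$. The formulas
\begin{equation}\label{eq:J}
 J=\begin{cases}
 -iNP+w(\log w-1)&\text{outside }\mathcal K,\\
 -iNQ-i\pi w+w(\log(-w)-1)&\text{outside }\Sigma_\lambda
 \end{cases}
\end{equation}
define a single function, which extends analytically to $E_+$.
\end{lemma}

\begin{proof}
\textbf{The values at the corner.}
Let $P^\circ,Z^\circ$ be the integrals in \eqref{eq:PZ}, with the
principal inverse cosine. The first is analytic where $s<1$ or $t>1$, and
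the second where $t<1$ or $s>1$. By bounded convergence both have limits
at $E_+$, and $\Im P^\circ(E_+)<0<\Im Z^\circ(E_+)$.

For $\pm\Im u>0$, put $q=e^{\pm i\arccos u}$, so that $|q|>1$. The
factorization $2(u-\cos\tau)=q(1-e^{i\tau}/q)(1-e^{-i\tau}/q)$ gives
\[
 \frac1{2\pi}\int_0^{2\pi}\log\bigl(2(u-\cos\tau)\bigr)\dd\tau
 =\pm i\arccos u .
\]
For $s,t>1$, it follows that $iP^\circ$ and $\log\lambda-iZ^\circ$ both
equal the mean of $\log(2(E-\cos p-\lambda\cos z))$ over the real torus.
Thus $P^\circ+Z^\circ=\ell$ there. Letting $E\to E_+$ gives $V(E_+)=0$ and
\[
 \gamma:=-\Im P^\circ(E_+)=\log|\lambda|+\Im Z^\circ(E_+)>\log\Lambda .
\]
By Lemma~\ref{lem:action}, $V\sim-(E-E_+)/\sqrt\lambda$. This gives the
stated signs of $\Re V$. It also shows that $\Im V<0$ for $s<1<t$ and
$\Im V>0$ for $t<1<s$.

\textbf{Gluing.}
Choose $Q=P^\circ$ for $t>1$. By analytic continuation, $Q=\ell-Z^\circ$
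for $s>1$. On the other hand, $P=P^\circ$ for $s<1$, and
$P=V+\ell-Z^\circ$ for $t<1$. So $P$ and $Q$ both tend to $P^\circ(E_+)$.
The two domains in \eqref{eq:J} overlap in two sectors, where
\[
 \begin{array}{lll}
 P=Q,&\log w=\log(-w)-i\pi&\quad(s<1<t),\\
 P=Q+V,&\log w=\log(-w)+i\pi&\quad(t<1<s).
 \end{array}
\]
The two formulas agree in both sectors. For each $N$, the function $J$ is
bounded near $E_+$, so the singularity is removable.
\end{proof}

\subsection{Determining the corner factor}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
By \eqref{eq:c2}, there is an analytic $w_N=w+O(h)$ with
$c^2=-e^{-2\pi iw_N}$. Cauchy's estimate gives $w_N'\ne0$. Eliminating $a$
from \eqref{eq:trace}, we get
\begin{equation}\label{eq:quad}
 b\,(m_N-D_Nb)=C_N,\qquad C_N=1+e^{-2\pi iw_N},\qquad
 D_N=1+\lambda^{2N}e^{2\pi iw_N}.
\end{equation}
Put $\eta=(\gamma-\log\Lambda)/4$. Let $\mathcal D=\{|V|\le r\}$, where
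$r\le\eta$ is so small that $\Im P$ and $\Im Q$ stay within $\eta$ of
$-\gamma$ on $\mathcal D$. Then $C_N=O(e^{\eta N})$ and
$D_N=O(\Lambda^{2N}e^{\eta N})$.

Split $\partial\mathcal D$ into the closed arcs $\mathcal A_\pm$ on which
$\pm\Re V\ge0$. The arc $\mathcal A_+$ avoids $\mathcal K$, and
$\mathcal A_-$ avoids $\Sigma_\lambda$. By Section~\ref{sec:regular},
\begin{equation}\label{eq:arcs}
 b=e^{-iNP}\bigl(1+O(h)\bigr)\ \text{ on }\mathcal A_+,\qquad
 m_N=e^{iNQ}\bigl(1+O(h)\bigr)\ \text{ on }\mathcal A_- .
\end{equation}

\textbf{The remainder.}
On $\mathcal A_-$, the function $\mu=D_Nb/m_N$ satisfies
\[
 \mu(1-\mu)=C_ND_N/m_N^2=O(e^{-4\eta N}).
\]
So $\mu$ is exponentially close to $0$ or to $1$. At the endpoints of the
arc both estimates in \eqref{eq:arcs} hold, and they show that $\mu$ is
close to $0$. By continuity, $\mu=O(e^{-4\eta N})$ on the whole arc, where
consequently $b=C_N/(m_N(1-\mu))$. Thus $b=O(e^{(2\eta-\gamma)N})$ on both
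arcs. By the maximum principle,
\begin{equation}\label{eq:rem}
 r_N:=\tfrac12D_Nb=O(\Lambda^Ne^{-\eta N})\qquad\text{on }\mathcal D .
\end{equation}

\textbf{Zeros of $b$.}
Suppose that $E\in\mathcal D$ and $w_N(E)=-n-\frac12$ for an integer
$n\ge0$. We claim that $b(E)=0$. Otherwise, since $C_N(E)=0$, equations
\eqref{eq:quad} and \eqref{eq:rem} give $m_N(E)=O(\Lambda^Ne^{-\eta N})$.
Now $R_N=0$ for $p_0=x_0=h/4$. We can therefore arrange $2R_N=m_N(E)$ by
changing one phase by $O(he^{-\eta N})$: we change $p_0$ if
$|\lambda|\le1$, and $x_0$ if $|\lambda|>1$.

So $E$ is an eigenvalue of a matrix within $O(he^{-\eta N})$ in norm of
$H^N_{h/4,h/4,\lambda}$. The latter is a self-adjoint contraction plus
$\lambda$ times another, so its numerical range lies in $\Sigma_\lambda$.
Hence $\dist(E,\Sigma_\lambda)=O(he^{-\eta N})$. But $\Re V(E)\le-h/4$,
whereas $\Re V\ge0$ on $\Sigma_\lambda$. This is a contradiction for large
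$N$.

\textbf{The Gamma factor.}
By the claim, $F=b\,\Gamma(\frac12+w_N)$ is analytic on $\mathcal D$.
Since $C_N=2e^{-i\pi w_N}\cos\pi w_N$, Euler's reflection formula turns
\eqref{eq:quad} into
\begin{equation}\label{eq:F}
 F\,(m_N-2r_N)=\frac{2\pi e^{-i\pi w_N}}{\Gamma(\frac12-w_N)} .
\end{equation}
On $\mathcal A_\pm$ we have $|w|=r/h$ and $w_N=w+O(h)$. Stirling's formula
gives
\[
 \Gamma(\tfrac12\pm w_N)
 =\sqrt{2\pi}\,e^{\pm w(\log(\pm w)-1)}\bigl(1+O(h\log N)\bigr).
\]
On $\mathcal A_+$, insert this and \eqref{eq:arcs} in the definition of
$F$. On $\mathcal A_-$, insert them in \eqref{eq:F}, using
$m_N-2r_N=m_N(1-\mu)$. By \eqref{eq:J}, the result on both arcs is
\[
 Fe^{-J}/\sqrt{2\pi}=1+O(h\log N).
\]
The maximum principle extends this estimate to $\mathcal D$. Therefore
$a_N:=\sqrt{2\pi}\,e^{J+i\pi(w-w_N)}/F$ is analytic and equals
$1+O(N^{-1}\log N)$. Equation \eqref{eq:F} now reads
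\[
 \frac{m_N}2=\sqrt{\frac\pi2}\,
 \frac{e^{-J-i\pi w}}{\Gamma(\frac12-w_N)}\,a_N+r_N .
\]
By \eqref{eq:J},
$e^{-J-i\pi w}=\lambda^{N/2}e^{iN(P-Z)/2}e^{w(1-\log w)}$. With
Lemma~\ref{lem:chambers}, this proves \eqref{eq:corner} in the interior of
$\mathcal D$.
\end{proof}

\appendix

\section{The WKB estimate}\label{app:wkb}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
\textbf{The momentum.}
Let $f=E+\lambda\cos z$. We have $\Im E>-\Im\lambda$ and
\[
 \Im f=\Im E+\Im\lambda\cos x\cosh y-\Re\lambda\sin x\sinh y .
\]
So $\Im f>0$ on $|x|\le5\delta$ when $\delta$ is small. In this strip
$p=\arccos f$ is analytic and even, with $0<\Re p<\pi$, $\Im p<0$ and
$\Re\sin p>0$. From $e^{ip}+e^{-ip}=2f$ we get, as $y\to\pm\infty$,
\begin{equation}\label{eq:pinf}
 p=\ell\mp z+O(e^{-|y|}),\qquad
 \sin p=\frac\lambda{2i}\,e^{\mp iz}\bigl(1+O(e^{-|y|})\bigr).
\end{equation}
Hence $\Re p$ stays in a compact subset of $(0,\pi)$, and $|e^{ip}|$ and
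$|\sin p|$ are comparable to $e^{|y|}$. On $|x|\le4\delta$, Cauchy's
estimates show that $p'=O(1)$ and that $p''$ and $(\log\sin p)''$ are
$O(e^{-|y|})$. From now on, $|x|\le3\delta$.

\textbf{A comparison equation.}
Put $S(z)=\int_0^zp$ and
\[
 q(z)=\log\sin\frac{S(z+h/2)-S(z-h/2)}h,\qquad
 A(z)=\exp\Bigl(-\frac12\int_\R\frac{q(z+ih\tau)}{\cosh\pi\tau}\dd\tau\Bigr).
\]
The function $S$ is odd and $A$ is even. Shifting the contour across the
pole at $\tau=\pm i/2$ gives $A(z+h/2)A(z-h/2)=e^{-q(z)}$. So
$\phi_0=Ae^{iS/h}$ satisfies $W[\phi_0,\tilde\phi_0]=2i$ exactly. As this
Wronskian is constant, $\phi_0$ and $\tilde\phi_0$ solve the same equation,
\begin{equation}\label{eq:f0}
 \psi(z+h)+\psi(z-h)=2f_0(z)\psi(z),\qquad
 f_0(z)=\frac{\phi_0(z+h)+\phi_0(z-h)}{2\phi_0(z)} .
\end{equation}
The averages defining $q$ and $A$ are symmetric and have mass one.
Taylor's formula therefore gives
$\log A=-\frac12\log\sin p+O(h^2e^{-|y|})$, and then
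\[
 \frac{\phi_0(z\pm h)}{\phi_0(z)}
 =\exp\Bigl(\pm ip\mp\frac{hp'e^{\mp ip}}{2\sin p}+O(h^2e^{-|y|})\Bigr)
 =e^{\pm ip}\mp\frac{hp'}{2\sin p}+O(h^2).
\]
Thus $f-f_0=O(h^2)$, uniformly in the strip.

\textbf{An integral equation.}
We look for $\phi$ satisfying
\begin{equation}\label{eq:int}
 \phi(z)=\phi_0(z)+\frac ih\int_{z+i\R}K(z,\zeta)\,
 \bigl((f-f_0)\phi\bigr)(\zeta)\dd\zeta,
\end{equation}
where
\[
 K(z,\zeta)=\frac{\phi_0(z)\tilde\phi_0(\zeta)-\tilde\phi_0(z)\phi_0(\zeta)}
 {1-e^{iN(\zeta-z)}} .
\]
This kernel has no pole at $\zeta=z$. For $g=\phi/\phi_0$, the equation
becomes
\[
 g(z)=1+\frac ih\int_{z+i\R}k(z,\zeta)\bigl(A^2(f-f_0)g\bigr)(\zeta)\dd\zeta,
 \qquad
 k(z,\zeta)=\frac{1-e^{2i(S(\zeta)-S(z))/h}}{1-e^{iN(\zeta-z)}} .
\]
On the contour,
\[
 k(z,z+i\tau)=\frac{1-\exp\bigl(-\frac2h\int_0^\tau p(z+i\tau')\dd\tau'\bigr)}
 {1-e^{-2\pi\tau/h}} .
\]
Because $0<\Re p<\pi$, this is $O(1)$ for $|\tau|\ge h$. For $|\tau|\le h$
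it is $O(1+|\Im\zeta|)$, by \eqref{eq:pinf}. Also
$A^2(f-f_0)=O(h^2e^{-|\Im\zeta|})$.

The integral operator thus has norm $O(h)$ on the bounded analytic
functions in $|x|<3\delta$. Its Neumann series gives a solution
$g=1+O(h)$, analytic in $E$. For fixed real $y'$, the kernel $k(iy,iy')$
tends to $0$ as $y\to+\infty$ and to $1$ as $y\to-\infty$. By dominated
convergence, $g(iy)$ has limits at both ends, and they are $1+O(h)$.

\textbf{The difference equation.}
Let $\Phi(z)$ be the second term in \eqref{eq:int}, and let
$|x|\le2\delta$. In $\Phi(z+h)$, $\Phi(z)$ and $\Phi(z-h)$, move the
contour to $z+h/2+i\R$. This is allowed because, for a fixed first
argument, $k$ is bounded as $|\Im\zeta|\to\infty$ in the strip. The only
pole crossed is that of $K(z-h,\cdot)$ at $\zeta=z$. Its residue is
$W[\phi_0,\tilde\phi_0]/(iN)=2/N$. On the common contour the integrands
cancel, by \eqref{eq:f0}. Hence
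\[
 \Phi(z+h)+\Phi(z-h)-2f_0\Phi(z)
 =\frac ih\,(-2\pi i)\,\frac2N\,(f-f_0)\phi=2(f-f_0)\phi .
\]
So $\phi=\phi_0+\Phi$ satisfies \eqref{eq:diff}, and it extends to an
entire solution.

\textbf{The estimates.}
By \eqref{eq:pinf}, $\Im S=\theta y-x|y|+O(1)$, and $A$ is bounded. This
gives \eqref{eq:bound}. Next,
\[
 W[\phi,\tilde\phi](0)=\phi(0)\bigl(\phi(h)-\phi(-h)\bigr)=2i+O(h).
\]
Finally, for $z=iy$ and $y\to\pm\infty$,
\[
 S(z)=\ell z\mp\tfrac12z^2\pm I+o(1),\qquad
 A(z)\sim(\lambda/2i)^{-1/2}e^{\pm iz/2}.
\]
Since $e_\pm(z)\doteq\exp\bigl(\frac ih(\ell z\mp\frac12z^2)\pm\frac{iz}2\bigr)$,
we obtain $\alpha_\pm\doteq e^{\pm iI/h}(1+O(h))$. This proves
\eqref{eq:nu}.
\end{proof}

\section{The action identity}\label{app:action}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
\textbf{Four sectors.}
On the complex line $u+\lambda v=E$, consider
\[
 \omega=\frac{\dd v}{\sqrt{1-u^2}\sqrt{1-v^2}}
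 =-\frac{\dd u}{\lambda\sqrt{1-u^2}\sqrt{1-v^2}} .
\]
The real $u$-axis and the real $v$-axis cross at $(u,v)=(s,t)$. They form
four rays, which in cyclic order are
\[
 L_1=\{v<t\},\qquad L_2=\{u<s\},\qquad L_3=\{v>t\},\qquad L_4=\{u>s\}.
\]
Since $|s|,|t|<1$, each ray contains one branch point of $\omega$. Let
$X_j$ be the integral of $\omega$ along $L_j$ from the crossing to the
branch point. Let $Y_j$ be the integral from the branch point to infinity,
with boundary values from the sector between $L_j$ and $L_{j+1}$, where
$j\in\Z/4\Z$. From the other side of $L_j$, this integral is $-Y_j$.

In each sector $\omega$ is holomorphic and $O(|v|^{-2})\dd v$ at infinity.
By Cauchy's theorem, $X_j+Y_j=X_{j+1}-Y_{j+1}$. Summing over $j$ gives
$\sum_jY_j=0$, and so
\begin{equation}\label{eq:XY}
 X_2-X_1=Y_1+Y_2=X_3-X_4 .
\end{equation}

\textbf{The integrals.}
Differentiating \eqref{eq:PZ} gives $\pi P'=X_1-X_3$ and
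$\pi Z'=X_4-X_2$. The boundary values in $Y_1$ and $Y_2$ come from
$\Im v<0$ and $\Im u<0$, respectively. Substitute $v=-\cosh y$ in $Y_1$
and $u=-\cosh y$ in $Y_2$. This gives
\[
 Y_1=-i\int_0^\infty\frac{\dd y}{\sqrt{1-(E+\lambda\cosh y)^2}}
 =\partial_EI(E,\lambda),\qquad
 Y_2=\partial_E\bigl(I(E^\sharp,\lambda^\sharp)\bigr).
\]
By \eqref{eq:XY}, $\pi(P'+Z')=-2(Y_1+Y_2)$, which is the first claim.

\textbf{The corner.}
By \eqref{eq:XY} again, $P'+Z'=-\frac2\pi(X_3-X_4)$. Here $X_3-X_4$ is the
integral of $\omega$ over the segment from $u=1$ to $v=1$. Put
$\varepsilon=1+\lambda-E$, so that $0<\arg\varepsilon<\theta$. Parametrize
the segment by $1-u=\varepsilon\tau$ and
$1-v=\varepsilon(1-\tau)/\lambda$. As $\varepsilon\to0$,
\[
 X_3-X_4\longrightarrow
 \frac1{2\sqrt\lambda}\int_0^1\frac{\dd\tau}{\sqrt{\tau(1-\tau)}}
 =\frac\pi{2\sqrt\lambda},
\]
which proves the second claim.
\end{proof}

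\begin{thebibliography}{BO}

\bibitem[BF]{BF}
V.~Buslaev and A.~Fedotov,
\emph{On the difference equations with periodic coefficients},
Adv. Theor. Math. Phys. \textbf{5} (2001), 1105--1168;
arXiv:math-ph/0206020.

\bibitem[BO]{BO}
S.~Becker and I.~Oltman,
\emph{Spectra of non-self-adjoint almost Mathieu matrices and the Scottish
flag operator}, arXiv:2608.30191.

\bibitem[Ch]{Ch}
W.~G. Chambers,
\emph{Linear-network model for magnetic breakdown in two dimensions},
Phys. Rev. \textbf{140} (1965), A135--A143.

\bibitem[Fe]{Fe}
A.~Fedotov,
\emph{A series of spectral gaps for the almost Mathieu operator with a
small coupling constant}, arXiv:2012.03356.

\bibitem[FS]{FS}
A.~Fedotov and E.~Shchetka,
\emph{Complex WKB method for a difference Schr\"odinger equation with the
potential being a trigonometric polynomial},
St. Petersburg Math. J. \textbf{29} (2018), 363--381.

\bibitem[FT]{FT}
L.~D. Faddeev and L.~A. Takhtajan,
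\emph{On the spectral theory of one functional-difference operator from
conformal field theory}, arXiv:1408.0307.

\bibitem[KO]{KO}
F.~Klopp and I.~Oltman,
\emph{The spectrum of the discrete Mathieu operator with nonreal
coupling}, arXiv:2610.27487.

\bibitem[TC]{TC}
L.~N. Trefethen and S.~J. Chapman,
\emph{Wave packet pseudomodes of twisted Toeplitz matrices},
Comm. Pure Appl. Math. \textbf{57} (2004), 1233--1264.

\end{thebibliography}

\end{document}
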